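\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{defn}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\wt}{\widetilde}
\newcommand{\Mod}{\operatorname{Mod}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Meromorphic functions and necklaces]{Meromorphic functions, necklaces, and shortest paths of curves on a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A meromorphic function $f$ on a compact Riemann surface determines a family of harmonic curves $\Im(e^{-i\theta}f)=0$. For generic polynomials, Savitt identified the topological types of these families with the shortest paths from a noncrossing matching to its rotation. We prove such a classification for all meromorphic functions, in every genus and with no genericity hypothesis. A family of curves without ovals which rotates a curve on a surface $\Sigma$ with $2n$ marked boundary points has at least $n-\chi(\Sigma)$ singularities, counted with multiplicity, and it comes from a function exactly when equality holds. It follows that the generic types are counted by Hurwitz numbers. For polynomials we count all the types, generic or not.
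\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a meromorphic function of degree $n\ge1$ on a compact Riemann surface. The equations $\Im(e^{-i\theta}f)=0$, for $\theta\in\R/\pi\Z$, cut out a family of harmonic curves on the complement of the poles. If $f$ is a polynomial, a smooth member of the family consists of $n$ disjoint arcs, which pair off $2n$ directions at infinity. Martin, Savitt and Singer \cite{MSS} proved that every noncrossing matching occurs in this way, and asked about the family as a whole. Savitt \cite{Savitt} gave the answer for generic polynomials. As $\theta$ runs from $0$ to $\pi$, the matching undergoes $n-1$ flips and finishes as a rotated copy of itself. His theorem is that every sequence of $n-1$ flips from a noncrossing matching to its rotation comes from a polynomial, and that there are $2(2n)^{n-2}$ such sequences.

Only the length of the sequence enters this criterion. It is not assumed, for instance, that the matchings can be drawn together so as to meet in just $n$ points. We will show that the same criterion describes the families of all meromorphic functions, whatever their poles, zeros and critical points.

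Fix a compact connected oriented surface $\Sigma$ of genus $g$ with $b\ge1$ boundary circles. Fix a set $P\subset\partial\Sigma$ of $2n$ points, of which $m_j\ge1$ lie on the $j$th circle, and put
\[ r=n-\chi(\Sigma)=n+2g+b-2. \]
Let $\gamma$ be the permutation of $P$ taking each point to the next one along the boundary, traversed with $\Sigma$ on the left. The components of $\partial\Sigma\setminus P$ are called \emph{gaps}.

\begin{defn}
Consider a finite graph $C\subset\Sigma$ with $C\cap\partial\Sigma=P$, in which the points of $P$ have valence $1$. Suppose that its other vertices, which we call simply its \emph{vertices}, have even valence at least $4$. To \emph{smooth} a vertex of valence $2m$ is to replace it, inside a small disk, by any $m$ disjoint arcs joining its half-edges in pairs. The \emph{weight} of such a vertex is $m-1$.

We call $C$ a \emph{curve} if it has \emph{no ovals}, meaning that no way of smoothing all the vertices leaves a closed component. A \emph{partition} is a curve whose components are arcs or stars (trees with one vertex), and a \emph{matching} is a curve with no vertices.
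\end{defn}

Curves are taken up to isotopy fixing $\partial\Sigma$. The \emph{rotation} $C(-1)$ is obtained from $C$ by dragging each endpoint $p$ back across one gap to $\gamma^{-1}p$.

A vertex is \emph{shaded} by colouring every second corner around it. A shaded vertex has a \emph{negative} smoothing, whose arcs cut off the unshaded corners, and a \emph{positive} smoothing, whose arcs cut off the shaded corners.

\begin{defn}
A \emph{move} is a curve $C$ with a nonempty set of shaded vertices, its \emph{saddles}, such that smoothing all the saddles negatively, or all positively, gives partitions $C^-$ and $C^+$. It is a \emph{flip} if $C$ has just one vertex, of valence $4$.
\end{defn}

\begin{defn}
A \emph{turn} is a sequence $\NN=(M_0,C_1,M_1,\dots,C_k,M_k)$, with $k\ge0$, of partitions $M_j$ and moves $C_j$ such that
\[ C_j^-=M_{j-1},\qquad C_j^+=M_j,\qquad M_k=M_0(-1). \]
Its \emph{weight} $w(\NN)$ is the total weight of the vertices of $M_0$ and the saddles of $C_1,\dots,C_k$. A \emph{necklace} is a turn of weight $r$. It is \emph{generic} if $M_0$ is a matching and all its moves are flips.
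\end{defn}

When $\Sigma$ is a disk, the generic necklaces are exactly the necklaces of \cite{Savitt}.

The curves of $f$ depend only on $F=f^2$, since they can be written as
\[ C_\theta(F)=\{\,F\in e^{2i\theta}[0,\infty]\,\}. \]
We will allow $F$ to be any nonconstant meromorphic function whose zeros all have even order, whether or not it is a square. If the surface has genus $g$ and the poles have orders $m_1,\dots,m_b$, then $F$ determines a turn $\NN(F)$ on $\Sigma$, as we explain in Section~\ref{sec:variation}. The saddles of $\NN(F)$ are the critical points of $F$ other than its zeros and poles.

\begin{thm}\label{thm:main}
Every turn has weight at least $r$. A turn has the form $\NN(F)$ if and only if it is a necklace. Two functions have the same necklace if and only if their families of curves are isotopic.
\end{thm}

A precise version, in which the critical values are prescribed and $F$ is then unique, is Theorem~\ref{thm:precise}. The theorem lets us count necklaces. Let $\Mod$ be the group of homeomorphisms of $\Sigma$ that fix the boundary pointwise. On a disk it acts trivially on curves.

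\begin{thm}\label{thm:generic}
The number $N$ of $\Mod$-orbits of generic necklaces is the number of $r$-tuples of transpositions $\tau_1,\dots,\tau_r$ of $P$ which together with $\gamma$ act transitively, and for which $\gamma\tau_r\cdots\tau_1$ is an involution without fixed points. In particular:
\begin{enumerate}
\item if $g=0$ and $m_j=2n_j$ for all $j$ (rational functions $f$ with poles of orders $n_1,\dots,n_b$), then
\[ N=2^{\,r+b-1}\,r!\;n^{b-3}\prod_{j=1}^b\frac{n_j^{\,n_j}}{(n_j-1)!}\,; \]
\item if $b=1$, then
\[ N=\frac{r!}{n!}\,(2n)^r\,[t^{2g}]\left(\frac{\sinh t}{t}\right)^{n}\frac{t/2}{\sinh(t/2)}\,. \]
\end{enumerate}
\end{thm}

For the disk both formulas give $2(2n)^{n-2}$. In that case we can also count the nongeneric necklaces explicitly. Let $s=1+z+3z^2+11z^3+\cdots$ be the generating function of the little Schr\"oder numbers, defined by $s=1+zs(2s-1)$.

\begin{thm}\label{thm:poly}
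On the disk, the number of necklaces with exactly $k$ moves is
\[ \frac1n\,[z^{n-1}]\,(1+z)^n\,(s^{2n}-1)^k . \]
Hence the families of monic polynomials of degree $n$ with no nonzero real critical value fall into
\[ \frac1n\,[z^{n-1}]\,\frac{(1+z)^n}{2-s^{2n}} \]
isotopy classes. For polynomials with distinct roots, omit the factor $(1+z)^n$.
\end{thm}

The totals begin $1,3,30,543$, compared with $1,2,12,128$ in the generic case. The condition on real critical values only serves to fix a place at which to cut the circle $\R/\pi\Z$.

We briefly describe the related work. Flip distances between noncrossing matchings of a disk were computed by Hernando, Hurtado and Noy \cite{HNN} and in \cite{Savitt}; see also \cite{Jennings}. Cell structures on spaces of polynomials, including nongeneric ones, have been built from preimages of lines and circles by A'Campo \cite{ACampo}, Thurston et al.\ \cite{Thurston}, and Dougherty and McCammond \cite{DM}, with a recent extension to rotationally symmetric polynomials by Lee \cite{Lee}. Bauer and Catanese \cite{BC} treated the generic lemniscates of functions on arbitrary Riemann surfaces. These classifications start from a branched covering, or from data that encode its monodromy. The passage from monodromy to a function is classical, and we use it too. What is new in Theorem~\ref{thm:main} is that minimal weight alone forces a turn to come from a branched covering. To our knowledge this was previously known only for generic necklaces on the disk.

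Savitt's proof adds roots one at a time and then compares two finite counts. Neither step is available on a general surface, where necklaces are usually infinite in number, so we work in the universal cover instead. In Section~\ref{sec:bound} we show that a turn sweeps out a connected surface there. This gives the lower bound, with equality only if that surface is simply connected. In Section~\ref{sec:structure} we deduce that two gaps brought together by a saddle stay together for a full turn. This locates the zeros of the desired function and shows that the curves rotate about them. The function is assembled in Section~\ref{sec:functions}, and the counts are in Section~\ref{sec:enumerative}.

\section{Variation of $C_\theta(F)$}\label{sec:variation}

Let $F$ be a nonconstant meromorphic function on a compact connected Riemann surface $X$, all of whose zeros have even order. After multiplying $F$ by a constant we may assume, and always will, that it has no critical value in $(0,\infty)$. Replace each pole by its circle of directions. This gives a compact surface $\widehat X$, and $F$ extends to a branched covering of the closed disk $\D$ formed by $\C$ and its circle at infinity.

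A \emph{marking} of $F$ is an orientation-preserving homeomorphism $\widehat X\to\Sigma$ which carries the boundary points with $\arg F=0$ onto $P$. Markings are taken up to isotopy relative to $P$, and are used to identify $\widehat X$ with $\Sigma$. A marked function has degree $2n$. On the disk, the marked functions are the squares of the monic polynomials of degree $n$, up to translation of the variable.

The set $C_\theta(F)$ is a graph. For $0<\theta<\pi$ it has one endpoint in each gap, and we drag this endpoint back to the start of the gap. By continuity, the same rule at $\theta=\pi$ gives $C_0(F)(-1)$. A zero of order $2m$ is a point of valence $2m$ on every $C_\theta(F)$. Near any other critical point $v$ that is not a pole, with $\arg F(v)=2\theta_0$, there is a coordinate $z$ in which $F=F(v)\exp(z^m)$. There $C_\theta(F)$ has the equation
\[ \Im z^m=2(\theta-\theta_0). \]
We shade the corners where $\Im z^m>0$, so that $v$ is smoothed negatively for $\theta<\theta_0$ and positively for $\theta>\theta_0$. Away from these points the graph changes only by isotopy.

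\begin{defn}
A half-edge at a saddle is \emph{outgoing} if, looking away from the saddle, the corner on its left is shaded. Otherwise it is \emph{incoming}. Half-edges at the other vertices of a move are outgoing, and half-edges at $P$ are incoming.
\end{defn}

In $C_\theta(F)$ the outgoing half-edges are those along which $|F|$ increases. Every smoothing of a saddle joins incoming half-edges to outgoing ones. So $|F|$ has no maximum on a closed component of a smoothing, and there are no ovals.

Let $\theta_1<\dots<\theta_k$ be the angles in $(0,\pi)$ for which $C_\theta(F)$ contains a saddle. The moves $C_{\theta_j}(F)$, with the partitions between them, form a turn $\NN(F)$. If the zeros have orders $2a_1,2a_2,\dots$, then $\sum a_\ell=n$, and so $\sum(2a_\ell-1)=n+\sum(a_\ell-1)$. The Riemann--Hurwitz formula therefore reads
\begin{equation}\label{eq:RH}
\chi(\Sigma)=2n-\bigl(n+w(\NN(F))\bigr).
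\end{equation}
Thus $\NN(F)$ is a necklace.

\begin{remark}
The winding number of $F$ along a loop has the parity of the number of times the loop crosses $C_0(F)$. Hence $F$ is a square if and only if $\Sigma\setminus M_0$ has a checkerboard colouring.
\end{remark}

A \emph{system of heights} for a turn assigns a number $h(v)>0$ to each saddle, so that $h(v)<h(v')$ whenever some edge is outgoing at the saddle $v$ and incoming at the saddle $v'$. For $\NN(F)$ one such system is $|F|$.

\begin{thm}\label{thm:precise}
\begin{enumerate}
\item Every turn has weight at least $r$.
\item Every necklace $\NN$ has a system of heights. Given any such system $h$ and any angles $0<\theta_1<\dots<\theta_k<\pi$, there is, up to isomorphism, exactly one marked function $F$ with $\NN(F)=\NN$ and $F(v)=h(v)e^{2i\theta_j}$ for every saddle $v$ of every $C_j$.
\item We have $\NN(F)=\NN(F')$ if and only if there are an increasing homeomorphism $\lambda$ of $[0,\pi]$ and a homeomorphism of $\Sigma$, isotopic to the identity relative to $P$, which carries $C_\theta(F)$ onto $C_{\lambda(\theta)}(F')$ for every $\theta$.
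\end{enumerate}
\end{thm}

\begin{remark}
Ovals must be excluded. Take an annulus with two marked points on each boundary circle, so that $r=2$, and let $M_0$ consist of two arcs parallel to gaps. Join the inner arc to itself by a band running around the annulus. This rotates the arc and splits off a core circle. Joining that circle to the outer arc rotates the outer arc. We have reached $M_0(-1)$ with two saddles, along a path that no function can produce.
\end{remark}

\section{The weight of a turn}\label{sec:bound}

In Sections \ref{sec:bound}--\ref{sec:functions} we allow \emph{trivial} moves, which have no saddles, so we may assume $k\ge1$. We extend a turn to all $j\in\Z$ by $M_{j+k}=M_j(-1)$ and $C_{j+k}=C_j(-1)$. The vertices of $M_{j-1}$ and of $M_j$ are both the non-saddle vertices of $C_j$. Hence any $k$ consecutive moves form a turn of the same weight, which we call a \emph{shift} of $\NN$.

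Let $\wt\Sigma$ be the universal cover of $\Sigma$, and denote preimages in it by tildes. We keep the name $\gamma$ for the successor map of $\wt P$, and write $[p]$ for the gap from $p$ to $\gamma p$. The \emph{regions} of $\wt M_j$ are the components of its complement, and each of them contains a gap. Let $R_j(p)$ be the region containing $[p]$. The edge of $\wt M_j$ ending at $p$, directed towards $p$, has $R_j(p)$ on its left and $R_j(\gamma^{-1}p)$ on its right. Since $\wt\Sigma$ is simply connected, the incidence graph of the components and regions of $\wt M_j$ is a tree. By the definition of rotation,
\begin{equation}\label{eq:rotate}
R_j(p)=R_j(q)\iff R_{j+k}(\gamma^{-1}p)=R_{j+k}(\gamma^{-1}q).
\end{equation}

Suppose for now that $M_0$ is a matching, so that all the $M_j$ are matchings and all vertices are saddles. We will use the following observation twice.
\begin{enumerate}
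\item[($*$)] Fix two gaps and a component $K$ of $\wt C_j$. The number of arcs of $K^-$ separating the gaps is finite, and has the same parity as the corresponding number for $K^+$.
\end{enumerate}
Indeed, both have the parity of the number of times that a generic path between the gaps crosses $K$.

Let $S\subset\Sigma\times[0,k]$ be the surface swept out by the turn, with $M_j$ at level $j$ and $C_j$ at level $j-\frac12$. The part of $S$ between levels $j-1$ and $j$ deformation retracts to $C_j$, and consecutive parts meet in $n$ arcs. Counting vertices and edges shows that $\chi(C_j)$ is $n$ minus the total weight of the vertices of $C_j$. Therefore
\begin{equation}\label{eq:euler}
\chi(S)=n-w(\NN).
\end{equation}
Because there are no ovals, every component of $C_j$ meets $P$.

\begin{lemma}\label{lemma:connected}
If $M_0$ is a matching, then the preimage $\wt S\subset\wt\Sigma\times[0,k]$ is connected.
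\end{lemma}

\begin{proof}
Fix a component of $\wt S$, and let $A\neq\emptyset$ be the set of $p\in\wt P$ for which it contains $\{p\}\times[0,k]$. Each arc of each $\wt M_j$ has both ends or neither end in $A$. Fix a base gap, and let $\varphi(p)\in\Z/2$ be the number of arcs of $\wt M_j$ with ends in $A$ that separate $[p]$ from the base gap. By ($*$), this does not depend on $j\in\{0,\dots,k\}$. The only arc separating $[p]$ from $[\gamma^{-1}p]$ is the one ending at $p$, so
\[ \mathbf 1_A(p)=\varphi(p)+\varphi(\gamma^{-1}p). \]

Suppose $R_0(p)=R_0(q)$. Taking $j=0$ gives $\varphi(p)=\varphi(q)$. Taking $j=k$ and using \eqref{eq:rotate} gives $\varphi(\gamma^{-1}p)=\varphi(\gamma^{-1}q)$. Thus $\mathbf 1_A(p)$ depends only on the region $R_0(p)$. If $p$ and $q$ are the ends of an arc of $\wt M_0$, then $\mathbf 1_A(p)=\mathbf 1_A(q)$, and $R_0(p)$ and $R_0(q)$ are the two sides of that arc. So $\mathbf 1_A$ takes equal values on adjacent regions, and $A=\wt P$.
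\end{proof}

Let $G$ be the graph with a node for each component of $\wt C_j$, $1\le j\le k$, and an edge for each arc of $\wt M_j$, $1\le j\le k-1$. The edge joins the components of $\wt C_j$ and $\wt C_{j+1}$ from which the arc arises.

\begin{prop}\label{prop:tree}
If $M_0$ is a matching, then $w(\NN)\ge r$. If equality holds, then $G$ is a tree, and so is every component of every $\wt C_j$.
\end{prop}

\begin{proof}
By Lemma~\ref{lemma:connected}, $S$ is connected and $\pi_1(S)\to\pi_1(\Sigma)$ is surjective. These groups are free, of ranks $1-n+w(\NN)$ and $1-\chi(\Sigma)$, which gives the inequality. A surjection between free groups of the same finite rank is an isomorphism, so in the case of equality $\wt S$ is simply connected. Now $\wt S$ is glued along arcs, in the pattern of $G$, from pieces homotopy equivalent to the components of the $\wt C_j$. The remaining claims follow from van Kampen's theorem.
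\end{proof}

We reduce the general case to this one.

\begin{lemma}\label{lemma:resolve}
Every turn $\NN$ has weight at least $r$. Suppose that $\NN$ is a necklace, and shade the vertices of $M_0$ arbitrarily. Then we obtain a necklace $\NN'$ by smoothing these vertices negatively in $M_0$, making them saddles of $C_1$, and smoothing them positively in $M_1,C_2,\dots,M_k$.
\end{lemma}

\begin{proof}
Let $\NN$ be any turn. Shade the vertices of $M_0$, and let $M_0'$ be the negative smoothing. Each vertex $u$ of $M_0$ persists through the turn as a non-saddle vertex, carrying its shading, and ends as a shaded vertex $u_k$ of $M_k=M_0(-1)$. The matching $M_0'(-1)$ is obtained from $M_k$ by smoothing each $u_k$ either negatively or positively. In the first case, smooth $u$ negatively throughout. In the second, treat $u$ as in the statement.

This produces a turn $\NN'$ which starts at the matching $M_0'$, so
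\[ r\le w(\NN')\le w(\NN). \]
The second inequality is strict if the first case ever occurs. For a necklace, therefore, it does not occur.
\end{proof}

This proves Theorem~\ref{thm:precise}(1). We call $\NN'$ a \emph{resolution} of $\NN$.

\begin{remark}
Closing up $S$ gives a one-sided surface in $\Sigma\times S^1$. From this point of view the inequality is akin to the genus bounds of Bredon and Wood \cite{BW} and to Frohman's analysis of one-sided surfaces \cite{Frohman}. We do not use those results.
\end{remark}

\section{The structure of a necklace}\label{sec:structure}

Throughout this section $\NN$ is a necklace. The first lemma is an analogue of the fact that a shortest path between two triangulations of a polygon keeps their common diagonals \cite{STT}.

\begin{lemma}\label{lemma:gaps}
Suppose that $M_0$ is a matching. Let $v$ be a saddle of $\wt C_j$, and let $e,e'$ be two of the arcs of $\wt M_{j-1}$ that pass $v$. Direct them so that $v$ is on their left, and let $p,q$ be their terminal points. Then
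\begin{align*}
R_\ell(\gamma^{-1}p)&=R_\ell(\gamma^{-1}q) &&\text{for } j\le \ell\le j+k-1,\\
R_\ell(p)&=R_\ell(q) &&\text{for } j-k\le \ell\le j-1.
\end{align*}
\end{lemma}

\begin{proof}
The two statements are equivalent by \eqref{eq:rotate}. After a shift we may assume $j=1$. No arc passes $v$ twice, since $\wt C_1$ is a forest. Call an arc \emph{odd} if it separates $[\gamma^{-1}p]$ from $[\gamma^{-1}q]$.

The region of $\wt M_0$ containing $v$ is on the left of both $e$ and $e'$, so it equals $R_0(p)=R_0(q)$. By \eqref{eq:rotate}, $\wt M_k$ has no odd arcs. The gaps $[\gamma^{-1}p]$ and $[\gamma^{-1}q]$ lie in the regions just across $e$ and $e'$, so the odd arcs of $\wt M_0$ are exactly $e$ and $e'$. These two arise from the same component of $\wt C_1$.

It now follows from ($*$) that the odd arcs of $\wt M_1,\dots,\wt M_{k-1}$ form a finite subgraph of $G$ in which every node has even degree. Since $G$ is a tree, this subgraph has no edges.
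\end{proof}

\begin{lemma}\label{lemma:orient}
No edge of any $C_j$ is outgoing at both ends.
\end{lemma}

\begin{proof}
Suppose there is such an edge. After a shift it lies in $C_1$. Shade the non-saddle vertices so that its ends remain outgoing, and pass to the resolution. We may thus assume that $M_0$ is a matching. Lift the edge to an edge $d$ of $\wt C_1$, joining saddles $v$ and $v'$, and direct it from $v$ to $v'$. The shaded corner adjacent to $d$ is on the left at $v$ and on the right at $v'$.

Let $e$ be the arc of $\wt M_0$ containing $d$, directed like $d$, and let $p$ be its terminal point. At $v$ it cuts off the unshaded corner on the right of $d$, so $v$ is on its left. Choose another arc $e'$ passing $v$, with terminal point $q$ as in Lemma~\ref{lemma:gaps}.

Let $a$ be the arc of $\wt M_1$ containing $d$, also directed like $d$. Regard $a$, $e$ and $e'$ as paths in the tree of $\wt C_1$ containing $d$. At $v$ the path $a$ turns around the shaded corner on the left of $d$. So all the branches of the tree at $v$ that $a$ does not use lie to the right of $a$. One of them contains $q$, because $e'$ leaves $v$ by an outgoing half-edge other than $d$. At $v'$ the path $a$ turns around the shaded corner on the right of $d$, so the branches at $v'$ that it does not use lie to its left. One of them contains $p$, because $e$ turns the other way at $v'$.

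Thus $p$ and $q$ are not endpoints of $a$, and they lie on opposite sides of it. The same is then true of $[\gamma^{-1}p]$ and $[\gamma^{-1}q]$. This contradicts Lemma~\ref{lemma:gaps} with $\ell=j=1$.
\end{proof}

If an edge of $C_j$ is incoming at both ends, subdivide it by a new point, at which both half-edges are declared outgoing. These points and the non-saddle vertices are the \emph{roots} of $C_j$. Every edge now has one outgoing end and one incoming end, and we direct it from the first to the second.

There is no directed cycle. For a simple directed cycle would enter each of its saddles by an incoming half-edge and leave by an outgoing one. Some smoothing joins any such pair, and so the cycle would give an oval. In particular, \emph{systems of heights exist}.

Walking backwards along $C_j^-$ from a point of $P$, we must reach a root. Walking away from a root we follow the directions of the edges, and never reach a second root. So each component of $C_j^-$ has exactly one root, and $C_j^-$ consists of $2n$ directed paths from the roots to the points of $P$. We call these paths its \emph{legs}. The same holds for $C_j^+$, and every edge of $C_j$ lies on one leg of each kind. A leg of $C_j^-$ has each saddle that it passes on its left.

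Each half-edge at a root of $\wt C_j$ begins one leg of $\wt C_j^-$ and one leg of $\wt C_j^+$. Let $T_j$ be the permutation of $\wt P$ taking the end of the first leg to the end of the second, and put $T=T_k\cdots T_1$. Let $\alpha_j$ take the end of each leg of $\wt M_j$ to the end of the next leg counterclockwise around the same root. Then
\begin{equation}\label{eq:alpha}
\alpha_j=T_j\alpha_{j-1}T_j^{-1},\qquad \alpha_k=\gamma^{-1}\alpha_0\gamma .
\end{equation}
The next proposition says that in the course of the turn each root returns to itself, with its legs advanced by one step.

\begin{prop}\label{prop:monodromy}
We have $\gamma T=\alpha_0$ as permutations of $\wt P$.
\end{prop}

\begin{proof}
Let $1\le j\le k$, and suppose that the legs of $\wt C_j^-$ ending at $p$ and $q$ pass a common saddle. We claim that $R_0(p)=R_0(q)$. Apply the second statement of Lemma~\ref{lemma:gaps}, with $\ell=0$, to a resolution of $\NN$. It shows that, however the vertices of $M_0$ are shaded, no arc of the negative smoothing of $\wt M_0$ separates $[p]$ from $[q]$. In particular no arc of $\wt M_0$ separates them. If a star separated them, we could leave its corner on the side of $[p]$ unshaded, and the arc cutting off that corner would separate them. This proves the claim.

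The leg of $\wt C_j^+$ ending at $T_jp$ starts along the leg of $\wt C_j^-$ ending at $p$. It changes from one leg of $\wt C_j^-$ to another at finitely many saddles, and finishes along the one ending at $T_jp$. By the claim, $R_0(T_jp)=R_0(p)$ for every $p$. Hence
\begin{equation}\label{eq:region}
R_0(Tp)=R_0(p)\qquad\text{for all } p\in\wt P.
\end{equation}

By \eqref{eq:alpha}, $\gamma T$ commutes with $\alpha_0$. So it carries the endpoints of any component $B$ of $\wt M_0$ to those of a component $B'$. By \eqref{eq:region}, the region on the left of the leg ending at $p$ is the region on the right of the leg ending at $\gamma Tp$. Thus every region adjacent to $B$ is adjacent to $B'$. There are at least two such regions, and the incidence graph is a tree, so $B'=B$. Finally, the only leg of $B$ with $R_0(p)$ on its right is the one ending at $\alpha_0p$.
\end{proof}

\section{Necklaces arise from functions}\label{sec:functions}

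We use three standard facts about compact oriented surfaces with nonempty boundary. Properly embedded arcs that are homotopic relative to their endpoints are ambient isotopic relative to the boundary \cite{Epstein}. Homeomorphisms that are homotopic relative to the boundary are isotopic relative to it \cite{Epstein}. A map of connected surfaces that induces an isomorphism on $\pi_1$ and a homeomorphism of boundaries is homotopic, relative to the boundary, to a homeomorphism (Nielsen's theorem; see \cite[Theorem 13.1]{Hempel}). The first fact extends to graphs in the usual way, as follows.

\begin{lemma}\label{lemma:isotopy}
Let $C$ be a curve. Two embeddings of $C$ in $\Sigma$ which are homotopic relative to $P$, and which give the same cyclic order at every vertex, are ambient isotopic relative to $\partial\Sigma$.
\end{lemma}

\begin{proof}
The graph $C/P$ is connected and has even valences, so it has no bridges. Hence $C$ can be built from $P$ by repeatedly attaching a path along its two ends. Suppose the embeddings agree on the part $D$ built so far. Every component of $D$ meets the boundary, so cutting $\wt\Sigma$ along $\wt D$ gives simply connected pieces. The two images of the next path have lifts with the same endpoints, and these lifts start and finish in the same corners of $\wt D$. So the two images are homotopic relative to their ends in $\Sigma$ cut along $D$, and we can isotope one to the other there.
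\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:precise}(2)]
We have seen that heights exist. Extend the given $h$ to each $C_j$ so that it is $0$ at the roots, $\infty$ on $P$, and continuous and strictly increasing along each edge. It then identifies every leg with $[0,\infty]$. Put $\theta_{k+1}=\theta_1+\pi$.

Take disjoint abstract copies of $C_1,\dots,C_k$. For $1\le j\le k$ and $p\in P$, take a copy $W_{j,p}$ of the closed sector $2\theta_j\le\arg\zeta\le2\theta_{j+1}$ of $\D$. (If $k=1$, this is $\D$ slit along a ray.) Glue its first side to the leg of $C_j^+$ ending at $p$, matching $|\zeta|$ with $h$. Glue its second side in the same way to the leg of $C_{j+1}^-$ ending at $p$; for $j=k$ we use instead the leg of $C_1^-$ ending at $\gamma p$. Call the resulting space $Y$. The coordinates $\zeta$ define a map $F\colon Y\to\D$.

Each edge of $C_j$ has one sector side glued along its left and one along its right. At a saddle of valence $2m$, the sectors fill in the $2m$ corners in their given cyclic order, and $F$ has local degree $m$. To understand the roots, start on the first edge of the leg of $C_1^-$ ending at $p$, and move in the direction of increasing argument. We cross
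\[ W_{1,T_1p},\quad W_{2,T_2T_1p},\quad\dots,\quad W_{k,Tp}, \]
and arrive on the first edge of the leg of $C_1^-$ ending at $\gamma Tp$. By Proposition~\ref{prop:monodromy}, this is the next edge counterclockwise at the same root. Using \eqref{eq:alpha}, we see that each point of $F^{-1}(0)$ is formed from exactly one root of each $C_j$. It has a disk neighbourhood, on which the degree of $F$ is the valence of the root, an even number.

So $Y$ is a compact oriented surface, each $C_j$ is embedded in it with its given cyclic orders, and $F$ is a branched covering of degree $2n$. As in \eqref{eq:RH},
\[ \chi(Y)=n-w(\NN)=\chi(\Sigma). \]
The arcs at infinity of the sectors give an orientation-preserving identification of $\partial Y$ with $\partial\Sigma$. Under it the points with $\arg F=0$ become $P$, and the endpoint $p$ of $C_j$ lies in the gap $[p]$.

Now carry out the same gluing with $\wt C_j$ and $\wt P$, to obtain a space $\wt Y$. Proposition~\ref{prop:monodromy} holds on $\wt P$, so the description of the roots applies here as well. Hence $\pi_1(\Sigma)$ acts freely on $\wt Y$, and $\wt Y\to Y$ is an unbranched covering with this deck group. Lemma~\ref{lemma:connected}, applied to a resolution, shows that any two points of $\wt P$ are joined by a chain of components of the $\wt C_j$. So $\wt Y$ is connected.

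Since $\wt\Sigma$ is contractible, the identification $\partial\wt Y=\partial\wt\Sigma$ extends to an equivariant map $\wt Y\to\wt\Sigma$. The induced map $\psi\colon Y\to\Sigma$ is surjective on $\pi_1$ because $\wt Y$ is connected. It is then bijective on $\pi_1$, as the ranks agree. By Nielsen's theorem we may take $\psi$ to be a homeomorphism.

Pull back the complex structure by $F$, and collapse each boundary circle to a point. We obtain a meromorphic function with zeros of even order, marked by $\psi$, and with the required critical values. The curve $C_{\theta_j}(F)$, with its endpoints dragged back, is a second embedding of $C_j$ in $\Sigma$. Like the original one, it lifts to an equivariant map $\wt C_j\to\wt\Sigma$ which is the identity on $\wt P$. The two embeddings are therefore homotopic relative to $P$, and Lemma~\ref{lemma:isotopy} shows that they are isotopic. The shadings agree by construction. Thus $\NN(F)=\NN$.

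For uniqueness, let $F'$ be another such function, on a surface $X'$. It is unbranched over the open sectors, so its curves $C_{\theta_j}(F')$ cut $\widehat{X'}$ into copies of the $W_{j,p}$, glued as above. This gives a homeomorphism $\widehat{X'}\to Y$ taking $F'$ to $F$, which is necessarily conformal. Every path in $Y$ with ends on the boundary is homotopic to a product of paths, with ends on the boundary, each lying in some $C_j$ or in $\partial Y$. The two markings agree up to homotopy on such paths. So they are homotopic, and hence isotopic, relative to $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:precise}(3)]
A homeomorphism as in the statement preserves the zeros, which are the points common to all the curves. It therefore preserves the saddles and their shadings, and $\NN(F)=\NN(F')$.

Conversely, suppose that the necklaces agree. Both functions are then given by the construction above, possibly with different angles and heights. Choose $\lambda$ taking each $\theta_j$ to $\theta_j'$, and identify the two copies of each $C_j$ edge by edge. On the two sides of a sector this prescribes two increasing homeomorphisms of $[0,\infty]$. Interpolate linearly between them on the intermediate rays, changing angles by $\lambda$. The resulting homeomorphism carries $C_\theta(F)$ to $C_{\lambda(\theta)}(F')$, and it respects the markings by the argument just given.
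\end{proof}

This completes the proof of Theorem~\ref{thm:main}. We can also say for which matchings the lower bound is attained. For the disk, the following is the theorem of \cite{MSS} that every noncrossing matching occurs.

\begin{cor}
A matching $M$ can be taken to $M(-1)$ by $r$ flips if and only if every component of $\Sigma\setminus M$ that contains only one gap is a disk. In genus $0$, the flip distance from $M$ to $M(-1)$ is always $n+b-2$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}, we must decide when $M=C_0(F)$ for some $F$ with a generic necklace. Cut $\Sigma$ along $M$. A piece with $d$ gaps must be a branched covering of degree $d$ of $\D$ slit along $[0,\infty]$, so it is a disk if $d=1$.

Conversely, suppose a piece has $d\ge2$ gaps and genus $g'$, with $d_1,\dots,d_c$ gaps on its boundary circles. A permutation of cycle type $(d_1,\dots,d_c)$ is a transitive product of $d+c-2$ transpositions, to which we may append $2g'$ copies of one transposition. Hence the piece is a simply branched covering of the slit disk, with each gap mapping to the arc at infinity and the midpoint of each arc of $M$ mapping to $0$. A disk with one gap has such a map of degree $1$. Choose all the critical values to have distinct arguments, and glue these coverings along $M$.

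In genus $0$, a piece with one gap is planar and has one boundary circle, so the condition always holds.
\end{proof}

\section{Enumerative consequences}\label{sec:enumerative}

A \emph{cycle word} is a nonempty word $W$ in the nontrivial cycles of the symmetric group on $P$, taken up to interchange of adjacent disjoint cycles. Write $\overline W$ for its product, and give an $m$-cycle weight $m-1$. These words are the inequivalent factorizations studied by Berkolaiko and Irving \cite{BI}, and the correspondence between words and graphs in the next proof is essentially theirs.

\begin{prop}\label{prop:words}
The $\Mod$-orbits of necklaces with $k$ moves are in bijection with the tuples $(W_1,\dots,W_k)$ of cycle words such that:
\begin{enumerate}
\item all cycles of $\alpha=\gamma\overline{W}_k\cdots\overline{W}_1$ have even length;
\item the letters and $\gamma$ generate a transitive group;
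\item the total weight of the letters is $r-n+c$, where $c$ is the number of cycles of $\alpha$.
\end{enumerate}
\end{prop}

\begin{proof}
Label the legs of $C_j^-$ by their endpoints. The legs passing a saddle are distinct, since there are no directed cycles. The positive smoothing leads from each of them to an adjacent one, and so defines a cycle. Two such cycles fail to be disjoint exactly when their saddles lie on a common leg. Listing them from right to left in order of height therefore gives a well-defined cycle word $W_j$, whose product is the permutation of $P$ induced by $T_j$. By Proposition~\ref{prop:monodromy}, $\alpha$ is induced by $\alpha_0$, which gives (1). Condition (2) holds because $Y$ is connected. The vertices of $M_0$ have total weight $n-c$, which gives (3).

Conversely, a tuple determines the abstract graphs $C_j$ and their cyclic orders. The leg labelled $p$ visits, in order, the letters of $W_j$ that move $p$, and the roots are given by $\alpha$ and \eqref{eq:alpha}. The gluing of Section~\ref{sec:functions} then produces a connected surface $Y$ with the same marked boundary and Euler characteristic as $\Sigma$. The homeomorphisms $Y\to\Sigma$ extending the identification of boundaries form one $\Mod$-orbit. This construction is inverse to the first.
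\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
A necklace is generic when $\alpha$ is an involution and each $W_j$ is a single transposition. So the first assertion is a case of Proposition~\ref{prop:words}.

For (1), fix $\theta_1,\dots,\theta_r$ and take all heights equal to $1$. On the sphere every $F$ with zeros and poles of even order has two square roots $f$. The sign of $f$ alternates along $P$ on each boundary circle, which allows $2^b$ patterns of signs. The critical values of $f$ are $\pm e^{i\theta_j}$, which allows $2^r$ choices. Once these choices are made, label the sheets of $f$ by the points of $P$ at which it is positive. By the Riemann existence theorem, the functions $f$ then correspond to the transitive factorizations of a fixed permutation of type $(n_1,\dots,n_b)$ into $r=n+b-2$ transpositions. Hurwitz's formula \cite{GJ} gives the number of these as
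\[ H=r!\,n^{b-3}\prod_j \frac{n_j^{\,n_j}}{(n_j-1)!}. \]
Hence $2N=2^{b+r}H$.

For (2), the first assertion says that $N=\frac{2n}{n!}H^g_{(2n),(2^n)}$, where $H^g$ denotes the double Hurwitz number with labelled preimages of $0$ and $\infty$. Put $\sigma(t)=\sinh(t/2)/(t/2)$. Goulden, Jackson and Vakil \cite[Theorem 3.1]{GJV} proved that for a partition $\beta$ of $d$ with $\ell$ parts, and $r=2g-1+\ell$,
\[ H^g_{(d),\beta}=r!\,d^{\,r-1}\,[t^{2g}]\,\sigma(t)^{-1}\prod_j\sigma(\beta_jt). \]
Substituting $d=2n$ and $\beta=(2^n)$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Let $Z_n(k)$ be the number of necklaces on the disk with $k$ moves, where trivial moves are allowed. We claim that
\begin{equation}\label{eq:Z}
Z_n(k)=\frac1n[z^{n-1}](1+z)^ns^{2nk}.
\end{equation}
For $k=0$ both sides are $1$, since by Theorem~\ref{thm:main} the only necklace without moves is that of $f=z^n$.

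Let $k\ge1$, and realize a necklace as in Section~\ref{sec:functions}. The disk deformation retracts to the union of the $C_{\theta_j}(F)$, so this union is a directed plane tree. Its leaves are sinks. Its other nodes are of two kinds:
\begin{itemize}
\item roots, of valence $2mk$ with $m\ge1$, at which all edges point outwards;
\item saddles, of valence $2m$ with $m\ge2$, at which the directions alternate.
\end{itemize}
The numbers $m$ at the roots sum to $n$. We distinguish the leaf of $C_{\theta_1}(F)$ in a fixed gap.

Conversely, take any such plane tree with a distinguished leaf. Colour its edges by $\Z/k$ so that the distinguished leaf has colour $1$, the colour is constant around each saddle, and it increases counterclockwise around each root. The path bounding a face runs backwards from a leaf to a root, and then forwards to the next leaf. So the faces can be mapped to sectors, and we recover a function and its necklace. Thus $Z_n(k)$ counts these trees.

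Give a root of valence $2mk$ the weight $x^m$. Let $A$ and $B$ be the generating functions for a branch attached to its parent by an edge pointing away from the parent and towards the parent, respectively. Then $Z_n(k)=[x^n]B$, and
\[ A=1+\sum_{m\ge2}A^mB^{m-1},\qquad B=\sum_{m\ge1}x^mA^{2mk-1}+\sum_{m\ge2}B^mA^{m-1}. \]
The first equation rearranges to $A=1+BA(2A-1)$, so $A=s(B)$. It also says that $1-\sum_{m\ge2}(AB)^{m-1}=A^{-1}$. The second equation therefore becomes $B=\sum_{m\ge1}(xA^{2k})^m$, that is,
\[ B=x\,(1+B)\,s(B)^{2k}. \]
Lagrange inversion gives \eqref{eq:Z}. For distinct roots only $m=1$ is allowed at a root, and the equation is $B=x\,s(B)^{2k}$.

Inclusion-exclusion on the set of trivial moves replaces $s^{2nk}$ by $(s^{2n}-1)^k$. Summing over $k$ and applying Theorem~\ref{thm:precise}(3) gives the number of isotopy classes.
\end{proof}

For the nongeneric necklaces on other surfaces we do not have a closed formula, but Proposition~\ref{prop:words} reduces their enumeration to a finite count in the symmetric group.

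\end{document}
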